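\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\ice}{\bar{\mathcal{E}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Up}{\Upsilon}
\newcommand{\hg}{\widehat{g}}
\newcommand{\dopt}{\delta^{\mathrm{opt}}}
\newcommand{\dBG}{\delta^{BG}}

\begin{document}

\begin{abstract}
We determine, for every dimension $n\geq3$ and every order $K$, the weights at which there is a natural conformally invariant boundary operator on densities of order and transverse order $K$. A single family, polynomial in the weight, has full transverse order at all of these weights. This is the optimal solution of a problem of Gover and Peterson. If $n$ is odd or $K<n$, the only exceptional weights are those of the flat model. If $n$ is even and $K\geq n$, curvature produces a second series of exceptional weights. We also construct boundary operators which make the Dirichlet form of each GJMS operator symmetric on an arbitrary manifold with boundary, so that the associated fractional Laplacians are formally self-adjoint. In every even dimension this leads to a critical $T$-curvature whose integral, added to the total $Q$-curvature, is a conformal invariant.
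\end{abstract}

\title[Exceptional weights of conformal boundary operators]{The exceptional weights of conformal boundary operators, and a critical $T$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Conformally invariant boundary problems of high order require invariant replacements for the iterated normal derivatives $\nabla_n^K$. For $K=1$ the conformal Robin operator \cite{Cherrier} is such a replacement, and it acts on densities of any weight. For larger $K$ the normal derivative can be corrected at most weights but not at all of them. The purpose of this paper is to find the exceptions exactly.

Let $\Sigma$ be a hypersurface in a Riemannian conformal manifold $(M,\cc)$ of dimension $n\geq3$. We write $\ce[w]$ and $\ice[w]$ for the conformal densities of weight $w$ on $M$ and on $\Sigma$. Throughout, $g\in\cc$ and $\hg=e^{2\Up}g$. By a \emph{family} of order $K$ we mean a family of natural conformally invariant differential operators $\ce[w]\to\ice[w-K]$ which depends polynomially on $w\in\R$. A weight is \emph{exceptional} for the family if the operator at that weight has transverse order less than $K$, that is, if it takes fewer than $K$ derivatives across $\Sigma$. Gover and Peterson \cite[Problem~1.2]{GP} ask for families, together with associated $Q$-type curvatures, and set the goal of making the exceptional set as small as possible. In its sharp form the question is the following.

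\begin{problem}\label{prob}
\emph{Given $n$ and $K$, find the smallest possible set of exceptional weights of a family of order $K$.}
\end{problem}

The families $\delta_K$ of \cite{GP} have $K-1$ exceptional weights. The main construction of that paper \cite[Theorem~5.16]{GP} removes one of them, the weight $k-n/2$ for a chosen integer $k$ with $K/2<k<K$, provided that the GJMS operator $P_{2k}$ of \cite{GJMS} exists. For conformally flat structures, \cite[Theorem~5.12]{GP} reduces the exceptional set to
\[
E^0_{n,K}=\Big\{K-\frac{n-1}{2}-i \ \Big|\ i\in\Z,\ 1\leq i\leq K/2\Big\}.
\]
Other families are due to Branson and Gover \cite{BG}, to Juhl \cite{Juhl}, and to Juhl and {\O}rsted \cite{JO}. Invariant operators on the flat model are classified in \cite{Juhl,KOSS}, and Blitz \cite{Blitz} has proved non-existence results for certain operators on symmetric tensors when $n$ is odd.

One might expect the flat answer to persist in general. In fact a second set intervenes. Put
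\[
E^1_{n,K}=\{w\in\Z_{>0}\mid w+n-1\leq K\leq 2w+n-1\},\qquad
E_{n,K}=E^0_{n,K}\cup E^1_{n,K}.
\]
Our main result solves Problem~\ref{prob} in all cases.

\begin{theorem}\label{main}
Let $n\geq3$ and $K\geq1$ be given.
\begin{enumerate}
\item There is a family $\dopt_K:\ce[w]\to\ice[w-K]$, defined along every hypersurface of every conformal $n$-manifold, such that
\[
\dopt_K=\Big[\prod_{w_0\in E_{n,K}}(w-w_0)\Big]\nabla_n^K+\text{terms of lower transverse order}.
\]
It has a $Q$-type curvature: a natural scalar $Q_K$ along $\Sigma$ which, as a density of weight $-K$, satisfies $Q_K^{\hg}=Q_K^g+\dopt_K\Up$, with $\dopt_K$ taken at $w=0$.
\item If $w\in E_{n,K}$, then every natural conformally invariant operator $\ce[w]\to\ice[w-K]$ in dimension $n$ has transverse order less than $K$, whether or not it belongs to a family.
\end{enumerate}
\end{theorem}

If $n$ is odd or $K<n$, then $E_{n,K}=E^0_{n,K}$. There are then $\lfloor K/2\rfloor$ exceptional weights, where the curved families of \cite{GP} have at least $K-2$. If $n$ is even and $K\geq n$, the two sets are disjoint and $E_{n,K}$ has $K+1-n/2$ elements. For example, in dimension four the flat model carries invariant operators on $\ce[1]$ of order and transverse order $4$ and $5$, and neither has a curved analogue.

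\begin{corollary}\label{cor}
Let $n\geq3$, and consider natural conformally invariant operators with values in densities on $\Sigma$.
\begin{enumerate}
\item On $\ce[w]$ there is such an operator of order and transverse order $K$ for every $K$ if and only if neither $w$ nor $w+(n-1)/2$ is a positive integer.
\item Let $k\in\Z_{>0}$. On $\ce[k-n/2]$ there is one for every $K\leq2k-1$ if and only if $n$ is odd or $k\leq n/2$.
\item A $T$-curvature pair of order $K$, in the sense of \cite[Definition~7.13]{GP}, fails to exist precisely when $n$ is odd and $(n+1)/2\leq K\leq n-1$.
\end{enumerate}
\end{corollary}

The condition in (2) is also the condition for the existence of $P_{2k}$, by \cite{GJMS} and the non-existence theorems of Graham \cite{Graham} and Gover and Hirachi \cite{GH}.

For part (1) of Theorem~\ref{main} we compute the leading coefficient of the Branson--Gover family at all weights, and combine that family with those of \cite{GP}. Part (2) is known for $w\in E^0_{n,K}$, where it is a statement about the flat model. The principal new point is that every weight which survives these combinations is obstructed.

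Our other results concern the applications made in \cite{GP}. We normalise $P_{2k}$ to have leading term $(-\Delta)^k$, where $\Delta=\nabla^a\nabla_a$. For even $n$, Branson's $Q$-curvature \cite{Branson} is viewed as a density, so that $Q^{\hg}=Q^g+P_n\Up$.

\begin{theorem}\label{sym}
Let $k\geq1$, with $k\leq n/2$ if $n$ is even. There are natural conformally invariant operators $B_j:\ce[k-n/2]\to\ice[k-n/2-j]$ of order and transverse order $j$, for $0\leq j\leq2k-1$, such that $B_0$ is restriction and
\begin{equation}\label{form}
\cQ(u,v)=\int_M u\,P_{2k}v+\sum_{j=0}^{k-1}\int_\Sigma (B_ju)(B_{2k-1-j}v)
\end{equation}
is symmetric on every compact conformal $n$-manifold $M$ with boundary $\Sigma$.
\end{theorem}

\begin{theorem}\label{Tthm}
Let $n\geq4$ be even and let $k=n/2$. The operators in Theorem~\ref{sym} may be chosen so that there are natural scalars $T_j\in\ice[-j]$ with $T_j^{\hg}=T_j^g+B_j\Up$ for $1\leq j\leq n-1$, and so that
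\[
\int_MQ^g+\int_\Sigma T^g_{n-1}
\]
is independent of $g\in\cc$ on every compact $M$ with boundary $\Sigma$.
\end{theorem}

For $n=4$ a pair $(B_3,T_3)$ with this transformation law and this invariance was found by Chang and Qing \cite{CQ}. The $T$-curvatures of \cite{GP} have the transformation law in all even dimensions, but no integral invariance is claimed for them. Symmetric forms were obtained by Branson and Gover \cite{BG} for their tractor-built powers of the Laplacian, which exclude the critical order. For GJMS operators they were obtained by Case \cite{Case} when $k=2$, by Case and Luo \cite{CL} when $k=3$ under conditions on the boundary, and by Flynn, Lu and Yang \cite{FLY} in higher orders on Poincar\'e--Einstein manifolds. Case and Luo point out that symmetry is not known for the operators of \cite{GP}. Our $B_j$ are multiples of those operators plus lower-order corrections. As a result the fractional Laplacians of \cite{GP}, including the critical one, can be made formally self-adjoint (Corollary~\ref{DN}).

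Section~\ref{nat} fixes conventions. Theorem~\ref{main} is proved in Sections~\ref{constr} and~\ref{obstr}, and Theorems~\ref{sym} and~\ref{Tthm} in Sections~\ref{DNsec} and~\ref{Tsec}.

\section{Natural operators along a hypersurface}\label{nat}

The dimension $n$ is fixed and $d=n-1$. All structures are smooth. A hypersurface comes with a choice of unit normal, which points inward if $\Sigma=\partial M$, and $t$ denotes the signed $g$-distance to $\Sigma$. When convenient we use $g$ to identify densities with functions.

\begin{definition}\label{natdef}
A rule assigning to each $(M,g,\Sigma)$ a linear differential operator $A^g:C^\infty(M)\to C^\infty(\Sigma)$ is \emph{natural} if the following holds. In all coordinates $(x^1,\dots,x^d,r)$ in which $\Sigma=\{r=0\}$ and $r$ increases along the normal, the coefficients of $A^g$ are given by the same polynomials in the $g_{ij}$ and their derivatives, the $g^{ij}$, and $|dr|_g^{-1}$. We say that $A$ has \emph{mass} $K$ if $A^{c^2g}=c^{-K}A^g$ for constants $c>0$. It defines a \emph{conformally invariant} operator $\ce[w]\to\ice[w-K]$ if
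\begin{equation}\label{cov}
A^{\hg}(e^{w\Up}u)=e^{(w-K)\Up}A^gu .
\end{equation}
\end{definition}

Any universal contraction formula in the Levi-Civita connection, the curvature, the unit normal and the second fundamental form gives a natural operator, and Weyl's invariant theory gives the converse. In particular the definition covers the operators called natural in \cite{GP}. Natural scalars are defined in the same way. An operator is \emph{tangential} if it factors through restriction to $\Sigma$. The formal adjoint of a natural tangential operator is natural, and so is its composition with a natural operator. Note that \eqref{cov} forces $A$ to have mass $K$.

\begin{lemma}\label{lead}
A natural operator $A$ of mass $K$ has order at most $K$. In an adapted orthonormal frame, its part of order $K$ has universal constant coefficients. In particular there is a constant $\lambda(A)$ such that
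\[
A(t^Kf)=K!\,\lambda(A)\,f|_\Sigma\qquad\text{for all }f .
\]
\end{lemma}

\begin{proof}
Use Fermi coordinates centred at a point of $\Sigma$, so that $g_{ij}=\delta_{ij}$ there. The corresponding coordinates for $c^2g$ are $c$ times these. A monomial containing a total of $j$ derivatives of the metric and of the operand is therefore multiplied by $c^{-j}$. Hence only the monomials with $j=K$ contribute.
\end{proof}

We call $\lambda(A)$ the \emph{leading coefficient}. If it is nonzero, $A$ has order and transverse order $K$ at every point of every hypersurface. Otherwise $A$ has transverse order less than $K$ everywhere. The leading coefficient of a family is a polynomial in $w$, and its zeros are the exceptional weights.

The next lemma is Branson's continuation argument, applied in the weight as in \cite[Section~7]{GP}.

\begin{lemma}\label{Qtype}
A family $A(w)$ of order $K\geq1$ may be modified, without changing its leading coefficient, so that it has a $Q$-type curvature.
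\end{lemma}

\begin{proof}
The scalar $A(0)1$ is a conformal invariant of weight $-K$, so multiplication by it is a family. After subtracting this family we have $A(0)1=0$. Put $Q_K^g=-\partial_w|_{w=0}A^g(w)1$. Differentiating $A^{\hg}(w)1=e^{(w-K)\Up}A^g(w)e^{-w\Up}$ at $w=0$ gives the identity of functions $e^{K\Up}Q_K^{\hg}=Q_K^g+A^g(0)\Up$.
\end{proof}

\section{Construction of the operator families}\label{constr}

Fix $K$. It is convenient to replace $w$ by the parameter
\begin{equation}\label{mdef}
m=2(K-w)-d .
\end{equation}
Then
\begin{equation}\label{Em}
\begin{aligned}
w\in E^0_{n,K}&\iff m\text{ is an even integer and }2\leq m\leq K,\\
w\in E^1_{n,K}&\iff w\in\Z_{>0}\text{ and }K=d+w+l\text{ for an integer }0\leq l\leq w .
\end{aligned}
\end{equation}
In the second case $m=d+2l\leq K$. Thus $E^1_{n,K}\subseteq E^0_{n,K}$ when $n$ is odd.

We use the tractor calculus as set out in \cite[Section~3]{GP}. On tractors of weight $w$, the Thomas operator and the conformal Robin operator are
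\begin{gather*}
D_AV=(n+2w-2)(wY_AV+Z_A{}^a\nabla_aV)-X_A(\Delta+w\mathsf{J})V,\\
\delta V=n^a\nabla_aV-wHV .
\end{gather*}
Here $\mathsf J$ is the trace of the Schouten tensor and $H$ is the mean curvature. Both operators are conformally invariant and lower the weight by one. Let $N^A$ be the normal tractor.

\begin{proposition}[{\cite[Proposition~5.8 and Theorem~5.16]{GP}}]\label{GPprop}\
\begin{enumerate}
\item The family $\delta_K=N^{A_1}\cdots N^{A_{K-1}}\delta D_{A_1}\cdots D_{A_{K-1}}$ has leading coefficient
\[
\prod_{i=1}^{K-1}(n+2w-K-i)=\prod_{q=2}^K(q-m).
\]
\item Let $J,k\in\Z_{>0}$ with $J+k=K$, and suppose that $n$ is odd or $k\leq n/2$. There is a family $\delta_{J,k}$ of order $K$ for which $k-n/2$ is not exceptional.
\end{enumerate}
\end{proposition}

Suppose now that $n\geq4$. The intrinsic tractor bundle of $\Sigma$ is identified with $N^\perp$, and under this identification the intrinsic and ambient tractors $X^A$ agree \cite[Section~3.4]{GP}. Let $\Pi$ denote the orthogonal projection of all tractor indices onto $N^\perp$, and let $\bar D$ be the Thomas operator of $\Sigma$. For an intrinsic tractor $V$ of weight $v$ we have the standard identity (see \cite[Section~2]{Gover})
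\begin{equation}\label{DX}
\bar D^A(X_AV)=(d+v)(d+2v+2)V .
\end{equation}
Write $K=2s+\varepsilon$ with $\varepsilon\in\{0,1\}$. The family of Branson and Gover \cite[Theorem~5.1]{BG} is
\[
\dBG_K=\bar D^{A_1}\cdots\bar D^{A_s}\,\Pi\,\delta^{\varepsilon}D_{A_s}\cdots D_{A_1}.
\]
The use of \eqref{DX} to study its transverse order comes from \cite{BG}. We need the outcome at every weight.

\begin{lemma}\label{BGlem}
For $n\geq4$,
\[
\lambda(\dBG_K)=2^{-s}\prod_{i=0}^{s-1}(2i+2-m)(m-d-2i).
\]
\end{lemma}

\begin{proof}
Since $|dt|=1$, we have $D_A(t^jV)=-j(j-1)t^{j-2}X_AV+O(t^{j-1})$ for $j\geq2$. So along $\Sigma$,
\[
\delta^\varepsilon D_{A_s}\cdots D_{A_1}(t^Kf)=(-1)^sK!\,X_{A_s}\cdots X_{A_1}f ,
\]
where on the right $f$ is regarded as a density of weight $v=w-K=-(d+m)/2$. This tractor is fixed by $\Pi$. Applying \eqref{DX} $s$ times produces the factor $\prod_{i=0}^{s-1}(d+v+i)(d+2v+2i+2)$, and the formula follows.
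\end{proof}

\begin{proposition}\label{exist}
For each $w_0\in\R\setminus E_{n,K}$ there is a family of order $K$ for which $w_0$ is not exceptional.
\end{proposition}

\begin{proof}
Let $m$ correspond to $w_0$. The family $\delta_K$ will do unless $m\in\{2,\dots,K\}$. By \eqref{Em} we may therefore assume that $m$ is odd and $3\leq m\leq K$. Put $J=(m-1)/2$ and $k=K-J$. These are positive integers, and $w_0=k-n/2$.

If $n$ is odd, use $\delta_{J,k}$. If $n$ is even and $m<d$, use $\dBG_K$, whose leading coefficient is nonzero by Lemma~\ref{BGlem}. Finally, let $n$ be even and $m=d+2l$ with $l\in\Z_{\geq0}$. Then $w_0=K-d-l$ is an integer, and $m\leq K$ says that $l\leq w_0$. Since $w_0\notin E^1_{n,K}$, we must have $w_0=0$. So $k=n/2$, and $\delta_{J,k}$ is again available.
\end{proof}

\section{Obstructions at the exceptional weights}\label{obstr}

In this section $A:\ce[w]\to\ice[w-K]$ is a natural conformally invariant operator at one fixed weight. We show that $\lambda(A)=0$ if $w\in E_{n,K}$. In the spirit of \cite{Graham,GH}, we work to first order in a perturbation of the flat metric.

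\subsection{Linearisation at the flat metric}

Give $\R^n$ coordinates $(x,r)\in\R^d\times\R$ and the Euclidean metric $g_0$, and let $\Sigma=\{r=0\}$. Indices $a,b,c,e$ now run from $1$ to $d$, and repeated indices are summed. Put $F(g,u)=(A^gu)(0)$. This is a smooth function of finite jets of $g$ and $u$ at $0$, and is linear in $u$. Define
\[
\alpha(u)=F(g_0,u),\qquad \beta(h,u)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}F(g_0+\epsilon h,u).
\]
Both functionals are $O(d)$-invariant, and $\alpha(r^K)=K!\,\lambda(A)$.

Let $\nu=|x|^2+r^2$, and consider the vector fields
\[
\xi_c=2x_c(x_a\partial_a+r\partial_r)-\nu\,\partial_c .
\]
They are tangent to $\Sigma$ and satisfy $\cL_{\xi_c}g_0=4x_cg_0$. They act on densities of weight $w$ and on metric perturbations by
\[
\xi_c\cdot u=\xi_cu-2wx_cu,\qquad \xi_c\cdot h=\cL_{\xi_c}h-4x_ch .
\]

\begin{lemma}\label{linlem}
Let $Z$ be a vector field tangent to $\Sigma$ and let $\phi$ be a function, both vanishing at $0$. For all $u$ and $h$,
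\begin{gather}
\beta(\cL_Zg_0-2\phi g_0,u)=-\alpha(Zu-w\phi u),\label{gauge}\\
\alpha(\xi_c\cdot u)=0,\label{flatinv}\\
\beta(\xi_c\cdot h,u)+\beta(h,\xi_c\cdot u)=0.\label{lininv}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi_\tau$ be the flow of $Z$. By naturality and \eqref{cov},
\[
F(e^{-2\tau\phi}\psi_\tau^*g,\,e^{-w\tau\phi}\psi_\tau^*u)=F(g,u).
\]
Write $F'_g$ for the derivative of $F$ in its first argument at $g$. Differentiation at $\tau=0$ gives
\[
F'_g(\cL_Zg-2\phi g,u)+F(g,Zu-w\phi u)=0 .
\]
For $g=g_0$ this is \eqref{gauge}. For $Z=\xi_c$, $\phi=2x_c$ and $g=g_0+\epsilon h$, it reads $\epsilon F'_g(\xi_c\cdot h,u)+F(g,\xi_c\cdot u)=0$. The terms of order $0$ and $1$ in $\epsilon$ are \eqref{flatinv} and \eqref{lininv}.
\end{proof}

\subsection{The flat obstruction}

Put $\alpha_i=\alpha(r^{K-2i}|x|^{2i})$ for $0\leq i\leq K/2$. By Lemma~\ref{lead} and $O(d)$-invariance, these numbers determine the part of $A$ of order $K$. The following recurrence is a form of the one behind the classification in \cite{Juhl,KOSS}.

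\begin{lemma}\label{flat}
For $i\geq0$ with $2i+2\leq K$,
\begin{equation}\label{rec}
(m-2-2i)\,\alpha_{i+1}=(d+2i)\,\alpha_i .
\end{equation}
Consequently $\lambda(A)=0$ if $w\in E^0_{n,K}$. If $w\notin E^0_{n,K}$, then $\lambda(A)$ determines the part of $A$ of order $K$.
\end{lemma}

\begin{proof}
For $f=r^{K-2i-2}|x|^{2i}$ we have, summing over $c$,
\[
\xi_c\cdot(x_cf)=2(K-1-w)|x|^2f-(d+2i)(|x|^2+r^2)f .
\]
So \eqref{rec} follows from \eqref{flatinv}. If $w\in E^0_{n,K}$, the case $i=m/2-1$ gives $\alpha_{m/2-1}=0$, and descending induction gives $\alpha_0=0$. Otherwise \eqref{rec} determines each $\alpha_i$ from $\alpha_0$.
\end{proof}

\subsection{The curved obstruction}

We test \eqref{lininv} on perturbations $r^pS$, where $S=S_{ab}(x)\,dx^adx^b$ is symmetric and trace-free and its entries are homogeneous polynomials of degree $q\in\{0,1\}$. Products of differentials are symmetric products. Computing the Lie derivative gives
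\begin{equation}\label{xih}
\xi_c\cdot(r^pS)=r^pS^{(c)}-r^{p+2}\partial_cS-4r^{p+1}S_{ca}\,dx^adr,
\end{equation}
where
\[
S^{(c)}_{ab}=2(p+q)x_cS_{ab}-|x|^2\partial_cS_{ab}
+2\big(\delta_{ca}x_eS_{eb}+\delta_{cb}x_eS_{ea}-x_aS_{cb}-x_bS_{ca}\big).
\]
The tensor $S^{(c)}$ is again trace-free. Put $j_b=\partial_aS_{ab}$, which is constant. Then
\[
\partial_aS^{(c)}_{ab}=2(p-d)S_{cb}+2(p+q)x_cj_b+2\delta_{cb}x_ej_e-2x_bj_c ,
\]
and so
\begin{equation}\label{div}
\begin{aligned}
\partial_aS^{(c)}_{ab}&=2(p-d)S_{cb}&&\text{if }q=0,\\
\partial_a\partial_bS^{(c)}_{ab}&=4(p-d+1)j_c&&\text{if }q=1 .
\end{aligned}
\end{equation}
The obstruction comes from the vanishing of these expressions at $p=d$ and $p=d-1$.

Let $f$ be a polynomial in $r$ and $|x|^2$, and let $W=W_{ab}(x)\,dx^adx^b$ be symmetric and trace-free with homogeneous polynomial entries. Every $O(d)$-invariant functional of a tensor is a combination of complete contractions. Hence there are constants $\kappa$ and $\kappa'$, depending on $p$ and $f$ but not on $W$, such that
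\begin{equation}\label{weyl}
\begin{aligned}
\beta(r^pW,f)&=0&&\text{if $W$ is constant},\\
\beta(r^pW,x_af)&=\kappa\,\partial_bW_{ab}&&\text{if $W$ is linear},\\
\beta(r^pW,f)&=\kappa'\,\partial_a\partial_bW_{ab}&&\text{if $W$ is quadratic}.
\end{aligned}
\end{equation}

Now let $w\in\Z_{>0}$, and let $f$ be a product of $w-1$ factors, each equal to $r$ or to $\nu$. Since $\xi_cr=2x_cr$ and $\xi_c\nu=2x_c\nu$, we have $\xi_cf=2(w-1)x_cf$. Therefore
\begin{equation}\label{xif}
\xi_c\cdot f=-2x_cf,\qquad \xi_c\cdot(x_af)=-\delta_{ac}\,\nu f .
\end{equation}

\begin{lemma}\label{key}
For such $w$ and $f$, and any $p\in\Z_{\geq0}$, the constant $\kappa$ in \eqref{weyl} satisfies
\[
(d-p)\,\kappa=\frac1{p+2}\,\alpha\Big(r^{p+2}\big(f+\tfrac1d\,x_e\partial_ef\big)\Big).
\]
\end{lemma}

\begin{proof}
Take $S$ constant and nonzero, and apply \eqref{lininv} with $h=r^pS$ and $u=x_af$. The term $\beta(h,\xi_c\cdot u)$ vanishes, by \eqref{xif} and the first line of \eqref{weyl}. The last term of \eqref{xih} equals $-\frac{2}{p+2}\cL_Zg_0$, where $Z=r^{p+2}S_{ce}\partial_e$. So \eqref{div}, \eqref{weyl} and \eqref{gauge} give
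\[
0=\beta(\xi_c\cdot h,x_af)=2(p-d)\,\kappa\,S_{ca}+\frac2{p+2}\,S_{ce}\,\alpha\big(r^{p+2}\partial_e(x_af)\big).
\]
By invariance, $\alpha(r^{p+2}\partial_e(x_af))$ is a multiple of $\delta_{ea}$. Taking the trace shows that the multiple is $\alpha(r^{p+2}(f+\frac1dx_e\partial_ef))$.
\end{proof}

\begin{proposition}\label{curved}
If $w\in E^1_{n,K}$, then $\lambda(A)=0$.
\end{proposition}

\begin{proof}
We have $w\geq1$, $K=d+w+l$ and $m=d+2l$, with $0\leq l\leq w$. Suppose that $\lambda(A)\neq0$, and scale $A$ so that $\alpha_0=1$.

\emph{The case $l\geq1$.} By \eqref{rec}, the numbers $\alpha_0,\dots,\alpha_{l-1}$ are positive. Lemma~\ref{key}, with $p=d$ and $f=r^{w-l}\nu^{l-1}$, gives
\[
0=\sum_{i=0}^{l-1}\binom{l-1}{i}\Big(1+\frac{2i}{d}\Big)\alpha_i ,
\]
which is impossible.

\emph{The case $l=0$.} Take $p=d-1$ and $f=r^{w-1}$. Lemma~\ref{key} gives $\kappa=1/(d+1)$. Now choose $S$ linear with $j\neq0$, and apply \eqref{lininv} with $h=r^{d-1}S$ and $u=f$. By \eqref{xif} and \eqref{weyl},
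\[
\beta(h,\xi_c\cdot f)=-2\kappa j_c .
\]
The first two terms of \eqref{xih} contribute nothing to $\beta(\xi_c\cdot h,f)$, by \eqref{div} and \eqref{weyl}. In the third term we may average over $O(d)$, which replaces the one-form $S_{ca}dx^a$ by $\frac1dj_c\,x_adx^a$. Thus
\[
\beta(\xi_c\cdot h,f)=-\frac4d\,\theta\,j_c,\qquad\text{where }\theta=\beta(r^dx_a\,dx^adr,\,f).
\]
It follows that $\kappa+2\theta/d=0$, so $\theta<0$.

On the other hand, $\theta$ can be computed from \eqref{gauge}. Take
\[
Z=r^{d+1}x_a\partial_a+\frac{r^{d+2}}{d+2}\,\partial_r,\qquad\phi=r^{d+1}.
\]
Then $\cL_Zg_0-2\phi g_0=2(d+1)r^dx_a\,dx^adr$ and $Zf-w\phi f=\big(\frac{w-1}{d+2}-w\big)r^K$. Hence
\[
2(d+1)\,\theta=w-\frac{w-1}{d+2}>0,
\]
a contradiction.
\end{proof}

\subsection{The optimal family}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (2) is Lemma~\ref{flat} together with Proposition~\ref{curved}.

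The families of order $K$ form a module over $\R[w]$, so their leading coefficients form an ideal. Its monic generator $\pi$ divides $\lambda(\delta_K)$, and so has only simple real zeros. Every element of $E_{n,K}$ is a zero of $\pi$, by part (2), and there are no others, by Proposition~\ref{exist}. Thus $\pi=\prod_{w_0\in E_{n,K}}(w-w_0)$. Choose a family with this leading coefficient and apply Lemma~\ref{Qtype}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
On the flat model, a natural operator of a given mass is homogeneous of that order. So an invariant operator on $\ce[w]$ of order and transverse order $K$ takes values in $\ice[w-K]$, and it exists exactly when $w\notin E_{n,K}$.

For (1), note that $\bigcup_KE^0_{n,K}=\Z_{>0}-d/2$ and $\bigcup_KE^1_{n,K}=\Z_{>0}$. For (2), let $w=k-n/2$. Then $m$ is odd for every $K$, so only $E^1_{n,K}$ matters. The weight $w$ is a positive integer exactly when $n$ is even and $k>n/2$, and then $w\in E^1_{n,2k-1}$. For (3), the stated range is the one in which $0\in E_{n,K}$. Outside it, $(\dopt_K,Q_K)$ is a $T$-curvature pair, as are the pairs already found in \cite{GP}.
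\end{proof}

\section{Self-adjoint Dirichlet-to-Neumann operators}\label{DNsec}

From now on $M$ is compact with boundary $\Sigma$. Every jet of a metric along a hypersurface occurs in this setting, so local identities between natural operators may be checked there. Let $k$ be as in Theorem~\ref{sym}, and put $w=k-n/2$ and $P=P_{2k}$. Recall that $P$ is formally self-adjoint \cite{GZ}.

Let $C_0$ be restriction to $\Sigma$. For $1\leq j\leq2k-1$, take the operator on $\ce[w]$ used in \cite[Lemma~6.1]{GP}, namely $\delta_j$ if $j\leq k$ and $\delta_{j-k,k}$ if $j>k$. It has transverse order $j$. Let $C_j$ be its multiple with $\lambda(C_j)=1$.

\begin{lemma}\label{expand}
The boundary values $C_0u,\dots,C_{2k-1}u$ may be prescribed arbitrarily. Every natural operator $A$ of mass $p\leq2k-1$ has the form $\sum_{j\leq p}A_jC_j$, where $A_j$ is natural and tangential of mass $p-j$.
\end{lemma}

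\begin{proof}
In the geodesic collar we may write $A=\sum_{j\leq p}A'_j\partial_t^j$, with $A_j'$ natural and tangential. In particular $C_j$ is $\partial_t^j$ plus terms of this kind with fewer normal derivatives. This unitriangular system is inverted by natural tangential operators.
\end{proof}

\begin{lemma}\label{order}
Let $B_j=C_j$ for $j<k$, and let $B_j$ be natural of mass $j$ for $k\leq j\leq2k-1$. If \eqref{form} is symmetric, then $\lambda(B_{2k-1-j})=(-1)^{k+j}$ for $0\leq j<k$.
\end{lemma}

\begin{proof}
Take $u=t^jf$ and $v=t^{2k-1-j}f$, with $f$ supported in the collar, and put $I=j!\,(2k-1-j)!\int_\Sigma f^2$. When $\int_M(uPv-vPu)$ is integrated by parts, the only boundary term which survives has $j$ normal derivatives on $u$ and $2k-1-j$ on $v$. It comes from the term $(-1)^k\partial_t^{2k}$ of $P$ and equals $-(-1)^{k+j}I$. The boundary sum in $\cQ(u,v)$ is $\lambda(B_{2k-1-j})I$, and the one in $\cQ(v,u)$ is zero.
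\end{proof}

The idea of using Green's formula to correct the higher boundary operators is taken from \cite{BG}.

\begin{proof}[Proof of Theorem~\ref{sym}]
Integrate by parts on $M$, express the normal derivatives through the $C_j$, and integrate by parts on $\Sigma$. This gives
\[
\int_M(uPv-vPu)=\sum_{i+j\leq2k-1}\int_\Sigma(C_iu)\,G_{ij}C_jv ,
\]
where $G_{ij}$ is natural and tangential of mass $2k-1-i-j$. By Lemma~\ref{expand}, the left-hand side determines the $G_{ij}$. Since it is skew and conformally invariant, $G_{ij}^*=-G_{ji}$ and each $G_{ij}:\ice[w-j]\to\ice[w-2k+1+i]$ is conformally invariant. For $0\leq i<k$ set
\[
B_i=C_i,\qquad B_{2k-1-i}=-\tfrac12G_{ii}C_i-\sum_{j=i+1}^{2k-1-i}G_{ij}C_j .
\]
Every pair $(i,j)$ in Green's formula has $\min(i,j)<k$. So in $\cQ(u,v)-\cQ(v,u)$, the boundary sum of $\cQ(u,v)$ cancels the terms with $j>i$ and half of each diagonal term. The boundary sum of $\cQ(v,u)$ cancels the rest. Lemma~\ref{order} gives the transverse orders.
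\end{proof}

\begin{corollary}\label{DN}
Let the $B_j$ be as in Theorem~\ref{sym}, with $B_j=C_j$ for $j<k$. Suppose that the problem $Pu=0$, $B_0u=\dots=B_{k-1}u=0$ has only the zero solution. For $0\leq\ell<k$ and $f\in\ice[w-\ell]$, let $u_f$ solve
\[
Pu_f=0,\qquad B_\ell u_f=f,\qquad B_ju_f=0\quad(j<k,\ j\neq\ell).
\]
Then $f\mapsto B_{2k-1-\ell}u_f$ is conformally invariant and formally self-adjoint. Up to a nonzero factor and terms of lower order, it is the fractional Laplacian of order $2k-1-2\ell$ of \cite[Theorem~6.7]{GP}.
\end{corollary}

\begin{proof}
The problem is uniquely solvable by the cited theorem, and conformal invariance is clear. We have $\int_\Sigma f'B_{2k-1-\ell}u_f=\cQ(u_{f'},u_f)$, which is symmetric in $f$ and $f'$. Since $m$ is odd at this weight, Lemmas~\ref{flat} and~\ref{order} show that $B_{2k-1-\ell}-(-1)^{k+\ell}C_{2k-1-\ell}$ has order less than $2k-1-\ell$.
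\end{proof}

\section{The critical $T$-curvature}\label{Tsec}

Let $n=2k$, so that $w=0$. By \cite[Theorem~1.6]{GP} there are natural scalars $\sigma_j\in\ice[-j]$ with $\sigma_j^{\hg}=\sigma_j^g+C_j\Up$ for $1\leq j\leq d$. In particular $C_j1=0$ for these $j$. The operator $B_d$ constructed above involves $G_{00}$, which has no evident $Q$-type curvature. We therefore reverse the procedure, constructing the curvatures first and obtaining the operators as their conformal variations.

\begin{proposition}\label{omega}
There are natural scalars $\tau_i\in\ice[i-d]$ of mass $d-i$, for $0\leq i\leq d$, such that the functional
\begin{equation}\label{omegaform}
\omega^g(u)=\int_MuQ^g+\sum_{i=0}^d\int_\Sigma(C_iu)\,\tau_i^g
\end{equation}
satisfies $\omega^{\hg}(u)-\omega^g(u)=\cQ_0(u,\Up)$, where $\cQ_0$ is a symmetric bilinear form which is independent of $g\in\cc$.
\end{proposition}

The proof combines the description of $Q$ due to Fefferman and Graham \cite{FGQ} with the formally minimal hypersurfaces of Graham and Witten \cite{GW}. Minimally bounded regions were used by Astaneh and Solodukhin \cite{AS} to compute boundary anomalies in low dimensions. Gover and Waldron \cite{GoW} express the volume anomaly of a region with boundary through an extrinsic $Q$-curvature and a boundary transgression.

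\begin{proof}
\emph{Step 1: the Poincar\'e metric.} Extend $M$ and all data to a slightly larger open manifold $M'$. Let $g_+=\rho^{-2}(d\rho^2+g_\rho)$ be a Poincar\'e metric on $M'\times(0,\rho_0)$, in normal form relative to $g$ \cite[Chapter~4]{FG}. The Taylor coefficients of $g_\rho$ of order less than $n$, and the trace of the coefficient of order $n$, are natural in $g$. Thus the volume form $dv_{g_\rho}$ is determined modulo $O(\rho^{n+1})$. Near $\rho=0$ the same metric $g_+$ can be put in normal form relative to $\hg$, with a defining function $\hat\rho=e^\Up\rho+O(\rho^2)$.

The Laplacian of $g_+$ satisfies $\Delta_+(a\rho^j)=j(j-n)a\rho^j+O(\rho^{j+1})$. So each function $u$ has a smooth extension $V_u$ with $\Delta_+V_u=O(\rho^n)$. Likewise there is a function $U$, with $U-\log\rho$ smooth and zero at $\rho=0$, such that $\Delta_+U+n=O(\rho^n)$. Both are unique modulo $O(\rho^n)$, and their coefficients of lower order are natural. By \cite[Theorem~3.1]{FGQ},
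\begin{equation}\label{FGeq}
\Delta_+U+n=-c_n\rho^nQ^g+O(\rho^{n+1})
\end{equation}
for a constant $c_n\neq0$.

\emph{Step 2: the region.} Consider a hypersurface $\Gamma=\{t=\varphi(x,\rho)\}$, where $x\in\Sigma$ and $\varphi(x,0)=0$. Let $\tilde n$ be its unit normal for $\rho^2g_+$, pointing towards increasing $t$, and let $\tilde H$ be the divergence of $\tilde n$. The trace of its second fundamental form for $g_+$ is $H_+=\rho\tilde H-n\,\tilde n(\rho)$. This vanishes at $\rho=0$ exactly when $\varphi=O(\rho^2)$. For $i\geq2$, adding $a(x)\rho^i$ to $\varphi$ then changes $H_+$ by $i(n+1-i)a\rho^{i-1}+O(\rho^i)$. So, as in \cite{GW}, the condition $H_+=O(\rho^n)$ can be met. It determines $\varphi$ modulo $O(\rho^{n+1})$, and for $i\leq n$ the coefficient of $\rho^i$ is a natural scalar of mass $i-1$. The condition involves only $g_+$, so the same $\Gamma$ serves for $\hg$.

Let $M_\rho\subset M'$ be the deformation of $M$ bounded by $t=\varphi(\cdot,\rho)$, and let $\Omega$ be the region with slices $M_\rho$. For $\Phi$ smooth up to $\rho=0$, put
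\begin{equation}\label{res}
\cR(\Phi)=\frac1{n!}\,\partial_\rho^n\Big|_{\rho=0}\int_{M_\rho}\Phi\,dv_{g_\rho}
=\operatorname*{Res}_{z=0}\int_\Omega\chi\,\rho^z\,\Phi\,dv_{g_+}.
\end{equation}
Here $\chi$ is a cut-off equal to $1$ near $\rho=0$. The last integral is continued meromorphically from $\operatorname{Re}z>n$, and its poles are simple. We have $\hat\rho^z=\rho^z(1+z\Psi_z)$, with $\Psi_z$ smooth and entire in $z$. Hence $\cR$ is unchanged when $\rho$ is replaced by $\hat\rho$.

\emph{Step 3: the functional.} Define
\[
\omega^g(u)=c_n^{-1}\,\cR\big(\langle dU,dV_u\rangle_{g_+}-nV_u\big).
\]
The argument of $\cR$ is
\[
(\rho\partial_\rho U)(\rho\partial_\rho V_u)+\rho^2g_\rho^{ij}\partial_iU\partial_jV_u-nV_u ,
\]
and $\rho\partial_\rho U=1+O(\rho)$. Changing $U$, $V_u$ or $g_\rho$ by $O(\rho^n)$ changes this expression only by $O(\rho^{n+1})$; for $V_u$ this is because $(\rho\partial_\rho-n)\rho^n=0$. So $\omega^g(u)$ involves only the determined coefficients of Steps 1 and 2. Carrying out the differentiation in \eqref{res}, we obtain the integral over $M$ of a natural operator of mass $n$ applied to $u$, plus the integral over $\Sigma$ of one of mass $d$. Integration by parts and Lemma~\ref{expand} bring this to the form \eqref{omegaform}, with some natural scalar in place of $Q$.

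To identify that scalar, let $u$ be supported in the interior of $M$, and take $V_u$ to vanish near $\Gamma$. Integration by parts shows that, up to an entire function of $z$,
\begin{multline*}
\int_\Omega\chi\rho^z\big(\langle dU,dV_u\rangle_{g_+}-nV_u\big)dv_{g_+}\\
=-\int_\Omega\chi\rho^zV_u(\Delta_+U+n)\,dv_{g_+}-z\int_\Omega\chi\rho^zV_u\,\rho\partial_\rho U\,dv_{g_+}.
\end{multline*}
The last term has no residue at $z=0$. So \eqref{FGeq} gives $\omega^g(u)=\int_MuQ^g$, as required.

\emph{Step 4: change of metric.} To compute $\omega^{\hg}$ we may keep $g_+$, $\Omega$, $\cR$ and $V_u$, and replace $U$ by $U+V_\Up$. Therefore
\[
\omega^{\hg}(u)-\omega^g(u)=c_n^{-1}\,\cR\big(\langle dV_\Up,dV_u\rangle_{g_+}\big).
\]
The right-hand side is symmetric and bilinear, and does not depend on $g\in\cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tthm}]
Put $R_i\Up=\tau_i^{\hg}-\tau_i^g$. Then
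\[
\cQ_0(u,\Up)=\int_MuP\Up+\sum_{i=0}^d\int_\Sigma(C_iu)(R_i\Up).
\]
By Lemma~\ref{expand}, $R_i\Up$ is determined by $\cQ_0(\cdot,\Up)$. It is therefore linear in $\Up$ and independent of $g$. Being linear, it equals the conformal linearisation of $\tau_i$. So $R_i$ is a natural conformally invariant operator of mass $d-i$.

We next remove the terms with $i\geq k$. Set
\[
\tilde\omega^g(u)=\omega^g(u)-\sum_{i=k}^d\int_\Sigma\big((C_iu)\,\tau_i^g+(R_iu)\,\sigma_i^g\big).
\]
Then $\tilde\omega^{\hg}(u)-\tilde\omega^g(u)=\cQ(u,\Up)$, where
\[
\cQ(u,v)=\cQ_0(u,v)-\sum_{i=k}^d\int_\Sigma\big((C_iu)(R_iv)+(R_iu)(C_iv)\big)
\]
is again symmetric and independent of $g$. For $i\geq k$ the mass of $R_i$ is at most $k-1$. Lemma~\ref{expand} and integration by parts on $\Sigma$ thus give
\[
\tilde\omega^g(u)=\int_MuQ^g+\sum_{j=0}^{k-1}\int_\Sigma(C_ju)\,T^g_{d-j}
\]
for natural scalars $T_k,\dots,T_d$, where $T_j$ has mass $j$.

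For $k\leq j\leq d$ define $B_j\Up=T_j^{\hg}-T_j^g$. As with the $R_i$, these are natural conformally invariant operators. Put $B_j=C_j$ for $0\leq j<k$, and $T_j=\sigma_j$ for $1\leq j<k$. Then $\cQ$ is the form \eqref{form}, and Lemma~\ref{order} shows that each $B_j$ has transverse order $j$.

Finally, the densities $Q$ and $T_j$ are unchanged by constant rescalings of $g$, so $\cQ(u,1)=0$ for all $u$. By symmetry $\cQ(1,\Up)=0$ for all $\Up$. Hence $\tilde\omega^g(1)=\int_MQ^g+\int_\Sigma T^g_{n-1}$ does not depend on $g\in\cc$.
\end{proof}

\section{Final remarks}

\subsection{Dependence on the dimension}
We have worked in one dimension at a time, as the parity dependence of $E_{n,K}$ suggests. For given $K$, however, one formula which is rational in $n$ serves in all but finitely many dimensions. With $s=\lfloor K/2\rfloor$, put
\[
a(m)=\prod_{\substack{3\leq q\leq K\\ q\text{ odd}}}(q-m),\qquad b(m)=2^{-s}\prod_{i=0}^{s-1}(m-d-2i).
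\]
Suppose that $n\geq4$, and that $n$ is odd or $n\geq K+2$. Then $a$ and $b$ have no common zero. Let $\gamma(m)$ be the Lagrange polynomial which interpolates $1/b$ at the zeros of $a$. By Proposition~\ref{GPprop} and Lemma~\ref{BGlem}, the family
\[
\frac{1-\gamma b}{a}\,\delta_K+\gamma\,\dBG_K
\]
has leading coefficient $\prod_{i=1}^s(2i-m)$, and so it is optimal.

\subsection{Weaker notions of naturality}
Proposition~\ref{curved} does not use that $A$ is polynomial in the metric. The conclusion $\alpha(r^K)=0$ holds for any diffeomorphism invariant rule which satisfies \eqref{cov} and depends smoothly on a finite jet of $g$ near the flat jet. Nor does it help to let $A$ depend on an orientation of $\Sigma$, since averaging over the two orientations preserves the leading coefficient.

\end{document}
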